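# The positive mass conjecture for the Gauss–Bonnet–Chern mass is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $k\ge2$ and $n\ge 2k+1$ we construct a smooth asymptotically flat metric on $\mathbb R^n$ whose Gauss–Bonnet curvatures $L_1,\dots,L_k$ are all positive and whose Gauss–Bonnet–Chern mass $m_k$ is negative. This disproves a conjecture of Ge, Wang and Wu. We also prove that, in these dimensions, every Lovelock curvature of degree $k$ can be prescribed on any manifold, up to an arbitrarily small error, by a $C^0$-small change of the metric.

## 1. Introduction

The Gauss–Bonnet curvatures of a Riemannian $n$-manifold are
$$L_j=2^{-j}\,\delta^{a_1\dots a_{2j}}_{b_1\dots b_{2j}}\,R_{a_1a_2}{}^{b_1b_2}\cdots R_{a_{2j-1}a_{2j}}{}^{b_{2j-1}b_{2j}}.$$
Thus $L_0=1$, $L_1$ is the scalar curvature, and $L_2=|Rm|^2-4|Ric|^2+L_1^2$. Removing one curvature factor defines a tensor $P_{(k)}$ with $L_k=P_{(k)}^{ijlm}R_{ijlm}$.

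Let $n\ge2k+1$, and let $g$ be asymptotically flat of order $\tau>\frac{n-2k}{k+1}$ with $L_k\in L^1$. Its *Gauss–Bonnet–Chern mass* is
$$m_k=\frac{(n-2k)!}{2^{k-1}(n-1)!\,\omega_{n-1}}\lim_{r\to\infty}\int_{S_r}P_{(k)}^{ijlm}\,\partial_mg_{jl}\,\nu_i\,dS .$$
It was introduced by Ge, Wang and Wu [GWW1], and a similar mass was introduced by Li and Nguyen [LN]. Herzlich [H] gave a proof of its invariance for all $k$ and defined the associated center of mass. For $k=1$ it is the ADM mass.

Ge, Wang and Wu conjectured that **$L_k\ge0$ implies $m_k\ge0$** (see [GWW1], where the case $k=2$ is the focus, and [GWW2]).

### Previous results

- The conjecture and the corresponding Penrose inequality hold for graphs in $\mathbb R^{n+1}$ [GWW1] and for graphs with flat normal bundle [LWX, dSG]. The Penrose inequality there requires convexity assumptions on the horizon.
- For metrics on $\mathbb R^n$ conformal to the flat one, $L_1,\dots,L_k\ge0$ implies $m_k\geq0$ [GWW2]; see also [LN]. Wang and Wei [WW] recently treated graphs and conformally flat metrics on half-spaces.
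- Graphs with $L_1+\alpha L_2\ge0$ have nonnegative ADM mass [GWW3].
- Labbi showed that $L_2>0$ is preserved by surgeries of codimension at least five [La1], and that it is realized on tori of dimension at least six [La3].

To my knowledge the general conjecture was open for every $k\ge2$, as was the existence of a topological obstruction to $L_k>0$.

### New results

**Throughout the paper, $k\ge2$ and $n\ge2k+1$.**

**Theorem A.** *There is a smooth complete metric $g$ on $\mathbb R^n$ with $\partial^\alpha(g-\delta)=O(|x|^{-\frac{n-2k}{k}-|\alpha|})$ for all $\alpha$, such that*
$$L_1>0,\ \dots,\ L_k>0\ \text{ everywhere},\qquad L_k\in L^1,\qquad m_k(g)<0 .$$

So the conjecture fails in every dimension and degree, even under the stronger curvature hypothesis of [GWW2]. The decay rate is that of the generalized Schwarzschild metric. Any higher order of decay forces $m_k=0$.

**Theorem B.** *Let $\mathcal L=\sum_{j=0}^kc_jL_j$ with real constants $c_j$ and $c_k\ne0$. Let $(M^n,g)$ be any Riemannian manifold without boundary, and let $f$ and $\varepsilon>0$ be continuous functions on $M$. Let $C$ be a closed set, possibly empty, on which $|\mathcal L(g)-f|<\varepsilon$. Then there is a smooth metric $g'$, equal to $g$ near $C$, with*
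$$|g'-g|_g<\varepsilon,\qquad |\mathcal L(g')-f|<\varepsilon\qquad\text{on }M.$$

Lohkamp [Lo] proved that scalar curvature can be *decreased* in this way. Theorem B has no sign restriction, and its range of $(n,k)$ is sharp. It fails for $k=1$ on the torus, and for $\mathcal L=L_k$ with $n=2k$ by the Gauss–Bonnet–Chern theorem.

**Corollary C.** *Let $X$ be any closed connected $n$-manifold.*

1. *Every $n$-manifold has a complete metric with $L_k>0$.*
2. *For every $m\neq0$, the manifold $X\setminus\{pt\}$ has an asymptotically flat metric of order $\frac{n-2k}k$ with $0<L_k\in L^1$ and $m_k=m$.*
3. *The Penrose inequality for $m_k$ fails. There is an asymptotically flat metric on $\mathbb R^n$ minus a ball with $0<L_k\in L^1$ and $m_k<0$, whose boundary is a totally geodesic round sphere that minimizes area in its homology class.*
4. *Let $\mathcal L=L_1+c_2L_2+\dots+c_kL_k$ with $c_k\ne0$. Then every real number is the ADM mass of a metric on $X\setminus\{pt\}$ that is asymptotically flat of order $n-2$ and has $0<\mathcal L\in L^1$.*

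The function $\mathcal L$ in (4) is the energy density of time-symmetric initial data in Lovelock gravity. So the positive energy theorem fails in Einstein–Gauss–Bonnet gravity for $n\ge5$ and every nonzero coupling constant.

Theorem A is proved in §§3–4 and Theorem B in §§5–6. The two proofs are independent. Both use oscillations in the spirit of convex integration [Gr]. The idea of pairing a corrugation with a smaller corrector was used for scalar curvature by Aliouane, Rifford and Theillière [ART].

## 2. Double forms

As in [H, La2], we work in the commutative algebra $\bigoplus_p\mathcal D^p$, where $\mathcal D^p=\Lambda^p\otimes\Lambda^p$ and
$$(\alpha\otimes\beta)(\alpha'\otimes\beta')=(\alpha\wedge\alpha')\otimes(\beta\wedge\beta').$$
**Products and powers of tensors are taken in this algebra.** Composition of endomorphisms is written $\circ$.

For $\omega\in\mathcal D^p$, let $[\omega]$ be its trace as an endomorphism of $\Lambda^p$, and extend $[\,\cdot\,]$ linearly. For a covector $\xi$ put $\hat\xi=\xi\otimes\xi$. Let $\sigma_j$ and $T_j$ denote the elementary symmetric functions and the Newton tensors. For symmetric $S,S'\in\mathcal D^1$ and $\omega\in\mathcal D^p$,
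$$\hat\xi^{\,2}=0,\qquad[\hat\xi\,\omega]=|\xi|^2\,[\omega|_{\ker\xi}],\qquad [g\,\omega]=(n-p)[\omega],$$
$$[S^j]=j!\,\sigma_j(S),\qquad[S^jS']=j!\operatorname{tr}(T_j(S)\circ S').$$
If $B$ is diagonal in an orthonormal basis, then
$$[S^jB^j]=(j!)^2\sum_{|I|=j}\det(S_{II})\,\sigma_j(B|_{I^c}).\tag{2.1}$$

Let $\Omega\in\mathcal D^2$ be twice the curvature tensor, so that $\Omega=g^2$ on the unit sphere. Then $L_j=[\Omega^j]$. In coordinates,
$$\Omega=\rho(g)+(\text{terms quadratic in }\partial g),\tag{2.2}$$
where $\rho$ is the linear operator given by $\rho(uE)=-(\partial^2u)\,E$ for constant symmetric $E$.

We use two variation formulas from [La2]. The linearization of $\Omega$ in the direction $h$ is $-\frac12(D\tilde D+\tilde DD)h$ plus a term of order zero in $h$. Here $D,\tilde D$ are the covariant exterior derivatives in the two slots. On a closed manifold,
$$\frac{d}{d\lambda}\Big|_{\lambda=0}\int L_k(g+\lambda h)\,dv_{g+\lambda h}=\frac12\int[\Omega^kh]\,dv_g.\tag{2.3}$$

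On $\mathbb R^n$ put $Q_j(h)=[\rho(h)^j]$, with the Euclidean trace. If $\delta+h$ is a metric on $\mathbb R^n$ whose mass is defined, then
$$m_k(\delta+h)=c\lim_{R\to\infty}\int_{B_R}Q_k(h),\qquad c=c(n,k)>0.\tag{2.4}$$
To see this, replace $P_{(k)}$ in the mass integral by the tensor $P_0$ built in the same way from $\delta$ and the linearized curvature. The integrand changes by $O(r^{-(k+1)\tau-2k+1})=o(r^{1-n})$. The tensor $P_0$ is divergence free by the Bianchi identity, so $\partial_i(P_0^{ijlm}\partial_mh_{jl})=\frac12Q_k(h)$.

## 3. Negative mass with a small curvature deficit

We first construct a metric of negative mass for which $L_k>0$ fails only slightly, on a compact set. In §§3–4, $c$ denotes various positive constants, and
$$d=n-1,\qquad\tau=\tfrac{n-2k}{k},\qquad\mu=\tau+2=\tfrac nk .$$

Write $\mathbb R^n=\mathbb R_z\times\mathbb R^d_x$, and let $\delta_x$ be the Euclidean metric of $\mathbb R^d$. The group $G=O(2)^k$ acts on $\mathbb R^d=(\mathbb R^2)^k\times\mathbb R^{d-2k}$. Let $(\xi_i,\theta_i)$ be polar coordinates on the $i$-th plane.

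Let $y=\kappa z$, where $\kappa>0$ is small. Fix a smooth even function $w(y)\ge1$ with
$$w'(y)=1+y^{-\tau}\quad\text{for }y\ge1.$$
Put $r=(w^2+|x|^2)^{1/2}$. Let $\mathcal S^a$ be the class of smooth functions of $(y,x)$ whose derivatives of each order $l\geq0$ are $O(r^{a-l})$. All estimates below are uniform in $\kappa\le1$.

### The profile

Choose $\mu'$ with $\mu<\mu'<d/(k-1)$, and $A>0$ with $A^k>n+1$. Choose a smooth positive function $q(s)$ such that

- $q=A$ on $[0,1]$;
- $q\ge s^{-\mu}$ on $[1,\infty)$, with equality for large $s$;
- $-sq'/q\le\mu'$ everywhere.

To get $q$, let $\log q$ fall with slope $\mu'$ against $\log s$ until $q$ meets $s^{-\mu}$, and round off the corners. Then
$$J:=\int_0^\infty(s^nq^k-1)\,ds>0 .$$

With $s=|x|/w$, define
$$\varphi(s)=\int_s^\infty t\,q(t)\,dt,\qquad u=w^{-\tau}\varphi(s),\qquad B=\delta_x-\tau\,\widehat{dz},\qquad h_0=uB .$$
For large $s$ we have $u=|x|^{-\tau}/\tau$, so $u\in\mathcal S^{-\tau}$.

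The tensor $H=-\partial_x^2u$ has tangential eigenvalue $w^{-\mu}q$ and radial eigenvalue $w^{-\mu}(q+sq')$. Hence
$$\sigma_j(H)=c\,w^{-j\mu}s^{1-d}(s^dq^j)'\ge c\,r^{-j\mu}\qquad(1\le j<k).$$
We have $\rho(h_0)=-(\partial^2u)B=HB+O(\kappa r^{-\mu})$, and (2.1) gives
$$[H^jB^j]=(j!)^2\binom{d-j}{j-1}\Big(\frac nj-\frac nk\Big)\sigma_j(H).\tag{3.1}$$
This is at least $c\,r^{-j\mu}$ for $j<k$, and it vanishes for $j=k$.

By (2.1), $Q_k(h_0)$ is therefore a positive multiple of the sum of those principal $k$-minors of $-\partial^2u$ that contain the index $z$. So $Q_k(h_0)=\kappa^2f_0(y,x)$, where $f_0\in\mathcal S^{-n}$ is radial in $x$ and vanishes for large $s$.

Expand each of these minors along its $z$-row. Cofactor matrices of Hessians are divergence free, and $u_z$ has compact support in $x$. Thus
$$\int Q_k(h_0)\,dx=-c\,\frac d{dz}\int u_z\,\sigma_{k-1}(H)\,dx .$$
Now $u_z=\kappa w'w^{-\tau-1}(-\tau\varphi-s\varphi')$, and $(-\tau\varphi-s\varphi')'=s(\mu q+sq')$. The powers of $w$ cancel, and integration by parts gives
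$$\int u_z\sigma_{k-1}(H)\,dx=c\kappa w'\int_0^\infty(-\tau\varphi-s\varphi')(s^dq^{k-1})'ds=-\frac{c\kappa w'}k\int_0^\infty s\,(s^nq^k)'ds=\frac{c\kappa w'J}{k}.$$
Since $J>0$, the slice integral $I(y):=\int f_0\,dx$ equals $-c\,w''(y)$. In particular
$$I(y)=c\,|y|^{-1-\tau}\ \text{ for }|y|\ge1,\qquad\int_{\mathbb R}I\,dy<0.\tag{3.2}$$

### Redistribution along the slices

Let $\beta\ge0$ be a smooth, even, $G$-invariant function on $\mathbb R^d$ of integral one, compactly supported in $\{|x|<1,\ \xi_1\cdots\xi_k>0\}$. Let $\beta_0>0$ be smooth and radial, and equal to a multiple of $|x|^{-n-\tau}$ for large $|x|$. By (3.2) we can take $\beta_0$ so small that
$$I_1:=I-w^{-1-\tau}\textstyle\int\beta_0\ \ge0\qquad\text{for }|y|\ge1.$$
Set
$$f_1=w^{-n-\tau}\beta_0(x/w)+I_1(y)\,w^{-d}\beta(x/w)\in\mathcal S^{-n-\tau}.$$
Then $\int f_1\,dx=I$. Moreover $f_1\ge c\,r^{-n-\tau}$ outside the compact set
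$$K=\{|y|\le1,\ x/w\in\operatorname{supp}\beta\}\ \subset\ U:=\{|x|<w,\ \xi_1\cdots\xi_k>0\}.$$

We change $f_0$ into $f_1$ by two corrections. Let $\bar\beta$ be the spherical average of $\beta$, and define $\bar f_1$ like $f_1$ with $\bar\beta$ in place of $\beta$.

*First correction.* Since $\widehat{dz}^{\,2}=0$, for any function $\phi$ that is radial in $x$ we have exactly
$$Q_k(h_0+\phi\,\widehat{dz})-Q_k(h_0)=-k[H^{k-1}\delta_x^{k-1}\partial_x^2\phi]=-c\,|x|^{1-d}\partial_{|x|}\big(|x|^{d-1}(w^{-\mu}q)^{k-1}\partial_{|x|}\phi\big).$$
Define $\phi$, vanishing as $|x|\to\infty$, by
$$c\,|x|^{d-1}(w^{-\mu}q)^{k-1}\partial_{|x|}\phi=\int_{|x|}^\infty(\bar f_1-f_0)\,t^{d-1}dt=-\int_0^{|x|}(\bar f_1-f_0)\,t^{d-1}dt .$$
The last expression shows that $\phi$ is smooth at $x=0$. The middle one shows that $\phi$ is a constant multiple of $|x|^{-2\tau}$ for large $s$. Rescaling $x$ by $w$ then shows $\phi\in\mathcal S^{-\tau}$. We obtain
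$$Q_k(h_0+\kappa^2\phi\,\widehat{dz})=\kappa^2\bar f_1 .$$

*Second correction.* The function $\beta-\bar\beta$ is orthogonal to affine functions. Applying the compactly supported Poincaré lemma twice gives $\beta-\bar\beta=\partial_i\partial_jS_{ij}$, with $S$ symmetric and compactly supported in the unit ball. After averaging, $S$ is $G$-invariant. The tensor $b=S-\frac{\operatorname{tr}S}{d-1}\delta_x$ on $\mathbb R^d$ satisfies
$$[\rho(b)]=\partial_i\partial_jb_{ij}-\Delta\operatorname{tr}b=\beta-\bar\beta .$$

On $\{|x|<w\}$ we have $H=Aw^{-\mu}\delta_x$. For $\omega\in\mathcal D^2(\mathbb R^d)$, formula (2.1) applied on the complement of each coordinate 2-plane gives
$$[\delta_x^{k-1}B^{k-1}\omega]=((k-1)!)^2\binom{d-2}{k-1}\binom{d-k-1}{k-2}\Big(\frac{n-2k}{k-1}-\tau\Big)[\omega].$$
The coefficient is positive. So a suitable constant multiple $h_1\in\mathcal S^{-2\tau}$ of $I_1w^{2-d+(k-1)\mu}\,b(x/w)$ satisfies
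$$k[(HB)^{k-1}\rho(h_1)]=f_1-\bar f_1+O(\kappa r^{-n-\tau}).$$

Put $h=h_0+\kappa^2(\phi\,\widehat{dz}+h_1)$. Then
$$\rho(h)=HB+O(\kappa r^{-\mu}),\qquad Q_k(h)=\kappa^2f_1+O(\kappa^3r^{-n-\tau}).\tag{3.3}$$

**Proposition 3.1.** *Let $\kappa=\epsilon^{3/10}$ and $g=\delta+\epsilon h$. For small $\epsilon>0$, $g$ is a $G$-invariant metric with the decay required in Theorem A. Moreover:*

1. *$L_j(g)\ge c\,\epsilon^jr^{-j\mu}$ for $1\le j<k$;*
2. *$L_k(g)>0$ outside $K$, and $L_k(g)=O(\epsilon^{k+3/5})$ on $K$;*
3. *$L_k(g)\in L^1$ and $m_k(g)<0$.*

*Proof.* By (2.2), $L_j(g)=\epsilon^jQ_j(h)+O(\epsilon^{j+1}r^{-j\mu-\tau})$. Since $\epsilon\le\kappa^3$, (3.1) and (3.3) give (1), (2) and integrability. By (2.4), (3.2) and (3.3),
$$m_k(g)=c\,\epsilon^k\kappa\Big(\int I\,dy+O(\kappa)\Big)<0.\qquad\square$$

## 4. Removing the deficit: proof of Theorem A

We now modify $g$ on a compact set, which does not affect its mass. We add $k+1$ waves in resonance. Their joint interaction raises $L_k$, while symmetry suppresses most of the other interactions.

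Fix a $G$-invariant cutoff $0\le\chi(y,x)\le1$, compactly supported in $U$ and equal to $1$ on $K$. We work at points $p\in\operatorname{supp}\chi$. There
$$g=\delta+O(\epsilon)\ \text{ in }C^1,\qquad\Omega=\epsilon\big(Aw^{-\mu}\delta_xB+O(\kappa)\big).\tag{4.1}$$
We first choose $\epsilon$ small and then a frequency $N$ large. Bounds in powers of $\epsilon$ are independent of $N$. Bounds in powers of $N$, and the symbol $o(1)$, refer to $N\to\infty$ with $\epsilon$ fixed.

### The waves

Put $\xi_0=-(\xi_1+\dots+\xi_k)$. Put $e_0=e_{k+1}=dz$, and $e_i=\xi_i\,d\theta_i$ for $1\le i\le k$. For $0\le i\le k$ define
$$E_i=e_i\otimes e_{i+1}+e_{i+1}\otimes e_i,\qquad W_i=N^{-\frac{2k}{k+1}}\,\chi\cos(N\xi_i)\,E_i .$$
Their amplitudes will be
$$t_0=(-1)^k\epsilon^{11/10},\qquad t_1=\dots=t_k=\epsilon^{1-\frac3{5k}},\qquad\text{so that}\quad t_0\cdots t_k=(-1)^k\epsilon^{k+1/2}.\tag{4.2}$$

In this section $s=(s_1,\dots,s_k)$ ranges over $(\mathbb R/2\pi\mathbb Z)^k$, and $s_0=-\sum_{i\ge1} s_i$. The mean in $s$ is written $\langle\cdot\rangle$. Functions of $(p,s)$ are evaluated at $s_i=N\xi_i(p)$.

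### The corrector

For $k\ge3$ let $Y=\widehat{dz}$. For $k=2$ let $\eta_1,\eta_2,\eta_3$ be the $g$-orthonormalization of $d\xi_1,d\xi_2,dz$, and let $Y=\hat\eta_3-\hat\eta_1-\hat\eta_2$.

For a function $v(p,s)$ put $v''=\sum_{l,m=1}^k v_{s_ls_m}\,d\xi_l\otimes d\xi_m$. For any two such functions $v,v_1$,
$$v''v_1''Y^2=0,\qquad\text{and, if }k=2,\quad[v''Y]=0.\tag{4.3}$$
For $k=2$ the first identity holds because $v''v_1''$ is a multiple of $\hat\eta_1\hat\eta_2$.

Let $v$ be smooth, $G$-invariant and supported over $\operatorname{supp}\chi$. It is chosen below. The metric $g'=g+N^{-2}vY$ is $G$-invariant, bounded in $C^2$, and equal to $g+O(1/N)$ in $C^1$. Its curvature is $\Omega'=\Omega-v''Y+O(1/N)$. Hence
$$L_j(g')=L_j(g)-j[\Omega^{j-1}v''Y]+O(1/N).\tag{4.4}$$

### The expansion

For $j\le k$, expand $L_j(g'+\sum t_iW_i)$ in powers of $t=(t_0,\dots,t_k)$ through order $k+1$. Each term of $L_j$ contains $2j$ derivatives. So the Taylor remainder is $O(N^{2k-(k+2)\frac{2k}{k+1}})=o(1)$.

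*Parity.* The perturbed metric is invariant under rotations in the $\theta_i$, so its $L_j$ does not depend on these angles. The reflection $\theta_i\mapsto-\theta_i$ changes the signs of $W_{i-1}$ and $W_i$ and fixes everything else. Hence only monomials $t^\alpha$ whose exponents are all even or all odd occur. In our range, the only one with odd exponents is $t_0\cdots t_k$.

*Size.* The coefficient of $t^\alpha$ is $O(N^{l-\frac{2k}{k+1}|\alpha|})$, where $l$ is the largest number of derivatives falling on the phases. We have
$$l\le2j,\qquad l\le|\alpha|+\#\{i:\alpha_i>0\}.\tag{4.5}$$
The second bound follows from (2.2). Two derivatives on the phase of a single factor $W_i$ enter $\Omega$ only through a multiple of $\widehat{d\xi_i}E_i$, and the square of this form is zero.

For even $\alpha\neq0$, (4.5) gives $l\le\frac32|\alpha|$. These terms are therefore $o(1)$ when $k\ge4$. In general, only the following two kinds of nonconstant terms can survive as $N\to\infty$.

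**(i) Terms with $|\alpha|=k+1$ and $l=2k$.** They occur only in $L_k$. Their sum is $\mathsf b(p,s)+o(1)$, where $\mathsf b$ is the Taylor term of degree $k+1$ of $L_k$ for the periodic metric with frozen coefficients
$$g(p)+\mathsf h,\qquad\mathsf h=\chi(p)\sum_i t_i\cos(s_i)E_i(p).$$
This metric lives on $T_p\mathbb R^n$, with $s_i=d\xi_i$ regarded as linear functions. By (4.5), $\mathsf b$ involves only the monomial $t_0\cdots t_k$ and, if $k=3$, the monomials $t_i^2t_m^2$ with $i\ne m$. By (4.2), $\mathsf b$ and its $s$-derivatives are $O(\epsilon^{k+1/5})$.

We compute the mean of $\mathsf b$. We have $\rho(\mathsf h)=\chi\sum t_i\cos(s_i)\widehat{d\xi_i}E_i$, and $[\rho(\mathsf h)^k]=0$ by parity. So the Taylor terms of degree at most $k$ vanish, and (2.3) on a flat torus gives
$$\langle\mathsf b\rangle=\frac{\langle[\rho(\mathsf h)^k\mathsf h]\rangle}{2(k+1)}=\frac{k!}{2^{k+1}}\,\chi^{k+1}t_0\cdots t_k\,[\widehat{d\xi_1}\cdots\widehat{d\xi_k}\,E_0\cdots E_k].$$
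Here we used that any $k$ of the $k+1$ forms $\widehat{d\xi_i}$ have the same product, and that $\langle\cos s_0\cdots\cos s_k\rangle=2^{-k}$.

For the Euclidean metric, the last bracket is the coefficient of $t_0\cdots t_k$ in the determinant of $\sum t_iE_i$ on the span of $e_0,\dots,e_k$. Exactly two $(k+1)$-cycles contribute, so this coefficient is $2(-1)^k$. By (4.1) and (4.2),
$$\langle\mathsf b\rangle\ge c\,\epsilon^{k+1/2}\chi^{k+1}.\tag{4.6}$$

**(ii) For $k\le3$, the terms $t_i^2$ with $l=3$.** They come from $\binom j2[(\Omega')^{j-2}\dot\Omega_i^2]$, where $\dot\Omega_i$ is the linearization of $\Omega$ in the direction $W_i$. The other contributions to $t_i^2$ have $l\le2$. By the variation formula,
$$N^{\frac{2k}{k+1}}\dot\Omega_i=\chi\big(N^2\cos(s_i)\,\widehat{d\xi_i}+N\sin(s_i)\,\nabla^2\xi_i\big)E_i+N(\cdots)+O(1).$$
Each term in $(\cdots)$ has a factor $d\xi_i$ in one of its two slots, so it is annihilated by $\widehat{d\xi_i}$. Hence
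$$\sum_it_i^2\dot\Omega_i^2=N^{3-\frac{4k}{k+1}}\big(Z+O(1/N)\big),\qquad Z=\chi^2\sum_it_i^2\sin(2s_i)\,\widehat{d\xi_i}\,(\nabla^2\xi_i)\,E_i^2 .$$
The prefactor is $1$ for $k=3$ and $N^{1/3}$ for $k=2$.

For $i\ge1$, the Euclidean Hessian of $\xi_i$ is $\hat e_i/\xi_i$, while $E_i^2=-2\hat e_i\hat e_{i+1}$. So $(\nabla^2\xi_i)E_i^2=O(\epsilon)$ for $i\geq1$. When $k=3$, (4.2) now shows that $Z$ and its $s$-derivatives are $O(\epsilon^{11/5})$.

### Choice of the corrector

Define
$$\mathcal Pv=k[\Omega^{k-1}v''Y],\qquad \mathsf b^*=\mathsf b\qquad(k\ne3),$$
$$\mathcal Pv=3[(\Omega^2+Z)v''Y],\qquad \mathsf b^*=\mathsf b+3[\Omega Z]\qquad(k=3).$$
For each $p$, $\mathcal P$ is a second order operator on the $s$-torus. It has divergence form. Indeed, its coefficients are constant apart from $Z$, and the $i$-th term of $Z$ depends only on $s_i$ and contains the factor $\widehat{d\xi_i}$.

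For a unit covector $\xi$ in the span of the $d\xi_i$, the Euclidean value of $[(\delta_xB)^{k-1}\hat\xi\,Y]$ is $(n-2)!/(n-2k)!$ if $k\ge3$, and $(n-3)(\tau+2)$ if $k=2$. By (4.1), $\epsilon^{1-k}\mathcal P$ is therefore uniformly elliptic. Its coefficients are bounded together with their $s$-derivatives.

Since $\langle\mathsf b^*\rangle=\langle\mathsf b\rangle$, the equation
$$\mathcal Pv=\mathsf b^*-\langle\mathsf b\rangle$$
has a unique solution of mean zero. It is smooth in $(p,s)$, is $G$-invariant, and vanishes where $\chi=0$. Schauder estimates give $v''=O(\epsilon^{6/5})$.

Let $k\ge3$, and put $g_N=g'+\sum t_iW_i$. Combining (4.4), (i) and (ii) gives
$$L_k(g_N)=L_k(g)+\langle\mathsf b\rangle+o(1),\qquad L_j(g_N)=L_j(g)+O(\epsilon^{j+1/5})+o(1)\quad(j<k).\tag{4.7}$$

For $k=2$ the same holds, except for an additional term $N^{1/3}[Z]$ in $L_2$. To remove it, solve $\mathcal Pv_1=[Z]$ with $\langle v_1\rangle=0$, and add $N^{-5/3}v_1Y$ to $g_N$. Treat this $G$-invariant tensor as one more term in the Taylor expansion.

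- By (4.3), its linear contribution is $o(1)$ in $L_1$ and $-N^{1/3}[Z]+o(1)$ in $L_2$.
- By (4.3), its quadratic contribution has at most three derivatives on the phases, so it is $O(N^{-10/3+3})$.
- Its bilinear interaction with a single $W_i$ vanishes by parity.
- All terms of degree at least three that contain it are $O(N^{-5/3-8/3+4})$.

So (4.7) holds for $k=2$ as well.

Finally, compare (4.6) and (4.7) with Proposition 3.1. For small $\epsilon$, the gain $c\,\epsilon^{k+1/2}$ exceeds the deficit $O(\epsilon^{k+3/5})$ on $K$. Thus $L_k(g)+\langle\mathsf b\rangle>0$ on the compact set $\operatorname{supp}\chi$. On the same set, $L_j(g)\ge c\,\epsilon^j$ dominates $O(\epsilon^{j+1/5})$ for $j<k$.

For large $N$ we conclude that $L_1,\dots,L_k>0$ on $\operatorname{supp}\chi$. Elsewhere $g_N=g$. This proves Theorem A. $\square$

## 5. A corrugation lemma

We turn to Theorem B, with new notation. Write $\mathcal L=[F(\Omega)]$, where $F(X)=\sum c_jX^j$. From now on $s\in\mathbb R/\mathbb Z$, and $\langle\cdot\rangle$ is the mean in $s$.

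Let $U\subset M$ be open. Call $\psi\in C_c^\infty(U)$ *attainable from $g$ in $U$* if the following holds. For every $\varepsilon>0$ there is a metric $g'$, equal to $g$ outside a compact subset of $U$, with
$$|g'-g|<\varepsilon,\qquad|\mathcal L(g')-\mathcal L(g)-\psi|<\varepsilon .$$

**Lemma 5.1.** *Let $t$ be a function and $\xi$ a 1-form on $U$, and let $\varsigma=\pm1$. Suppose that $\varsigma\,[F'(\Omega)\,\widehat{dt}\,\hat\xi]>0$ on $U$. Then every $\psi\in C_c^\infty(U)$ with $\varsigma\psi\le0$ is attainable from $g$ in $U$.*

*Proof.* The hypothesis forces $dt$ and $\xi$ to be independent. Let $\nu,e$ be their orthonormalization. Write $g=\ell^2\,\widehat{dt}+\gamma$, where $\ell=|dt|^{-1}$, and let $\partial_t=\ell^2\nabla t$. The level sets of $t$ have metric $\gamma$, connection $\bar\nabla$, curvature form $\bar\Omega$, and second fundamental form $A=\partial_t\gamma/2\ell$.

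**Step 1: an identity.** For a tangential symmetric tensor $A$, define
$$\Phi(A)=\int_0^1[F'(\bar\Omega-u^2A^2)A]\,du,\qquad\text{so that}\qquad d\Phi_A(S)=[F'(\bar\Omega-A^2)S].$$
The top-degree part of $\Phi$ is $c_*\sigma_{2k-1}(A)$, where $c_*=(-1)^{k-1}k(2k-2)!\,c_k\neq0$. The rest has degree at most $2k-3$.

We claim that, for the second fundamental form $A$,
$$\mathcal L=-2\ell^{-1}\partial_t\big(\Phi(A)\big)+\Psi(A)+\mathcal E,\qquad\Psi=2c_*(\sigma_{2k}-\sigma_1\sigma_{2k-1}).\tag{5.1}$$
Here $\mathcal E$ is a polynomial of degree at most $2k-2$ in $(A,\bar\nabla A,\bar\nabla^2A)$, and it is affine in $\bar\nabla^2A$. Its coefficients depend only on $\gamma$, $\ell$ and their tangential derivatives.

Indeed, the Gauss, Codazzi and Riccati equations give $\Omega=(\bar\Omega-A^2)+\hat\nu W+\mathcal C$. The form $\mathcal C$ has exactly one normal index and is linear in $\bar\nabla A$. Viewing $A$ as an endomorphism,
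$$W=-2\big(\ell^{-1}\partial_tA+A\circ A+\ell^{-1}\bar\nabla^2\ell\big).$$
Hence
$$\mathcal L=[F(\bar\Omega-A^2)]+d\Phi_A(W)+\tfrac12[F''(\bar\Omega-A^2)\,\mathcal C^2].$$
The terms containing $\partial_tA$ agree with those in (5.1). The terms of degree $2k$ in $A$ are
$$-2c_*\big((2k-1)\sigma_{2k}+\operatorname{tr}(T_{2k-2}\circ A\circ A)\big).$$
This equals $\Psi$, because $\operatorname{tr}(T_{2k-2}\circ A\circ A)=\sigma_1\sigma_{2k-1}-2k\sigma_{2k}$. The remaining terms have the stated form, since $\partial_t\gamma$ and $\partial_t\bar\Omega$ are linear in $(A,\bar\nabla A,\bar\nabla^2A)$.

From now on $A_0$ denotes the second fundamental form for the given metric $g$.

**Step 2: a path to infinity in a level set of $\Phi$.** Put $a(A)=d\Phi_A(\hat e)$. The hypothesis says that $\varsigma a(A_0)>0$. Since $\hat e^2=0$,
$$\Phi(A+u\hat e)=\Phi(A)+u\,a(A),\qquad a(A+u\hat e)=a(A).$$

Near a point $p_0$, choose tangential covector fields $e_1,\dots,e_{2k-1}$ that are orthonormal and orthogonal to $e$. This uses $n\ge2k+1$. Identify $v\in\mathbb R^{2k-1}$ with $\sum v_i\hat e_i$. The polynomial $v\mapsto a(A_0+v)$ is affine in each $v_i$, and its top-degree part is $c_*\sigma_{2k-2}(v)$.

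At $p_0$, start from $v=0$ and move $v_1,\dots,v_{2k-2}$ one at a time to $\pm R$. Choose each sign so that $\varsigma a$ does not decrease. For large $R$, the top-degree part dominates at the endpoint and along the ray beyond it. So $\varsigma c_*\sigma_{2k-2}>0$ on this ray.

Tilt the ray slightly so that $v_{2k-1}\ne0$, and smooth the path. We obtain a smooth path $v(\lambda)$, $\lambda\ge0$, with $v(0)=0$ and $v(\lambda)=\lambda v_\infty$ for large $\lambda$. It satisfies $\sigma_{2k-1}(v_\infty)\ne0$ and
$$\varsigma\,a(B+v(\lambda))\ge c\,(1+\lambda)^{2k-2},\qquad c>0,$$
for all $(p,B)$ near $(p_0,A_0(p_0))$. Define
$$\alpha(p,B,\lambda)=B+v(\lambda)+\frac{\Phi(B)-\Phi(B+v(\lambda))}{a(B+v(\lambda))}\,\hat e .$$
Then $\alpha(p,B,0)=B$, $\Phi(\alpha)=\Phi(B)$ and $\varsigma a(\alpha)>0$.

For large $\lambda$, $\alpha/\lambda$ is a smooth function of $(p,B,1/\lambda)$. Its value at $1/\lambda=0$ is
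$$A_\infty=v_\infty-\frac{\sigma_{2k-1}(v_\infty)}{\sigma_{2k-2}(v_\infty)}\,\hat e .$$
We have $\sigma_{2k-1}(A_\infty)=0$. So
$$\Psi(A_\infty)=-2c_*\frac{\sigma_{2k-1}(v_\infty)^2}{\sigma_{2k-2}(v_\infty)}$$
is a nonzero constant of sign $-\varsigma$.

**Step 3: loops with short, large excursions.** Cover $\operatorname{supp}\psi$ by finitely many such neighborhoods $U_i\subset U$, with paths $\alpha_i$ and constants $\Psi_i=\Psi(A_{\infty,i})$. After a uniformly small change of $\psi$, we may assume
$$\psi=\sum_i\chi_i^{2k}\Psi_i,\qquad0\le\chi_i\in C_c^\infty(U_i).$$
Choose $0\le\beta_i\in C_c^\infty(0,1)$ with disjoint supports and $\int\beta_i^{2k}=1$. For large $\Lambda$ and $0\le s\le1$, put
$$A(p,s)=B+\sum_i\Big(\alpha_i\big(p,B,\Lambda\chi_i(p)\beta_i(\Lambda^{2k}s)\big)-B\Big),$$
and extend periodically in $s$.

As a function of $(p,B)$, the difference $\langle A\rangle-B$ is $O(\Lambda^{2-2k})$ in $C^2$. By the implicit function theorem, we can choose a smooth field $B=B_\Lambda(p)$ for which $\langle A\rangle=A_0$. Moreover $B_\Lambda\to A_0$ in $C^2$, and $B_\Lambda=A_0$ outside the supports of the $\chi_i$. Along the whole loop,
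$$\Phi(A)=\Phi(B_\Lambda),\qquad\varsigma a(A)>0.$$

Let $\mathcal J(p,s)$ be $\Psi+\mathcal E$ evaluated on the field $A(\cdot,s)$, with the given $\gamma$ and $\ell$. For $\Lambda^{-2k}\le s\le1$ we have $A=B_\Lambda$. For $0\le s\le\Lambda^{-2k}$ we have $A,\bar\nabla A=O(\Lambda)$ and $\bar\nabla^2A=O(\Lambda^2)$. On this short interval, therefore,
$$\mathcal E=O(\Lambda^{2k-1}),\qquad\Psi(A)=\Lambda^{2k}\sum_i\chi_i^{2k}\beta_i(\Lambda^{2k}s)^{2k}\Psi_i+O(\Lambda^{2k-1}).$$
Averaging in $s$ and using (5.1) for $g$, we get, uniformly as $\Lambda\to\infty$,
$$-2\ell^{-1}\partial_t\big(\Phi(B_\Lambda)\big)+\langle\mathcal J\rangle\longrightarrow\mathcal L(g)+\psi.\tag{5.2}$$

**Step 4: corrugation.** Fix a large $\Lambda$. Let $\Gamma_1(p,s)=\int_0^s(A-A_0)$, which is periodic in $s$. For a periodic tangential tensor $\Gamma_2$, chosen below, set
$$g_N=g+2\ell\,\big(N^{-1}\Gamma_1+N^{-2}\Gamma_2\big)(p,Nt).$$
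The level sets of $t$ now have metric $\gamma+O(1/N)$ and second fundamental form $A(p,Nt)+O(1/N)$. Both estimates also hold for tangential derivatives.

The function $\Phi$ for $g_N$ has an expansion
$$\Phi(B_\Lambda)+N^{-1}\big(\Phi_1+d\Phi_A(\partial_s\Gamma_2)\big)(p,Nt)+N^{-2}\Phi_2(p,Nt,1/N),$$
with $\Phi_1,\Phi_2$ smooth and periodic in $s$. The term $\Phi_1$ does not depend on $\Gamma_2$, and it vanishes outside the supports of the $\chi_i$. By (5.1),
$$\mathcal L(g_N)=-2\ell^{-1}\partial_t\big(\Phi(B_\Lambda)\big)-2\ell^{-1}\partial_s\big(\Phi_1+d\Phi_A(\partial_s\Gamma_2)\big)+\mathcal J+O(1/N).$$

Write $a=a(A(p,s))$, which never vanishes, and put
$$V=\frac\ell2\int_0^s(\mathcal J-\langle\mathcal J\rangle)-\Phi_1,\qquad\Gamma_2=\hat e\int_0^s\frac1a\Big(V-\frac{\langle V/a\rangle}{\langle1/a\rangle}\Big).$$
Both are periodic and vanish outside the supports of the $\chi_i$. With this choice, $\mathcal L(g_N)$ equals the left side of (5.2) up to $O(1/N)$. Since $g_N\to g$ uniformly, the lemma follows. $\square$

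## 6. Proof of Theorem B

Lemma 5.1 has a sign hypothesis. We will remove it by concentrating the error in thin layers where the hypothesis holds. This requires a nondegeneracy condition, which we first show to be generic.

**Lemma 6.1.** *Let $U$ be a coordinate chart, $\eta=dx^n$, and $K\subset U$ compact. After an arbitrarily $C^2$-small perturbation of $g$, compactly supported in $U$, both functionals*
$$S\mapsto[F'(\Omega)\,\hat\eta\,S],\qquad S\mapsto[F''(\Omega)\,g^2\hat\eta\,S]$$
*on symmetric tensors are nonzero at every point of $K$.*

*Proof.* Put $d=n-1$. We first claim that, for $1\le j\le k-1$, the variety $\{T_j(S)=0\}$ has codimension greater than $n$ among complex symmetric $d\times d$ matrices.

A matrix $S$ in this variety is annihilated by a polynomial of degree $j$ determined by $\sigma_1(S),\dots,\sigma_j(S)$. Fixing these $j$ numbers leaves finitely many similarity classes. Similar symmetric matrices are conjugate under $O(d,\mathbb C)$ [Ga, Ch. XI], so it leaves finitely many $O(d,\mathbb C)$-orbits.

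The centralizer of $S$ in $\mathfrak{gl}_d$ has dimension $\sum m_{\lambda,i}^2$, where $m_{\lambda,i}$ counts the Jordan blocks of eigenvalue $\lambda$ and size at least $i$. At most $j$ of these numbers are nonzero, and their sum is $d$. So the centralizer has dimension at least $d^2/j$.

The map $\operatorname{ad}S$ exchanges symmetric and skew matrices. Its two restrictions are adjoint up to sign, so they have equal rank. Each orbit therefore has dimension at most $\frac12(d^2-d^2/j)$. Since $j\le d/2-1$, the codimension of the variety is at least
$$\frac d2+\frac{d^2}{2j}-j\ \ge\ 1+\frac{d^2}{d-2}\ >\ n .$$
This proves the claim.

The two functionals are polynomial functions of the curvature tensor $\Omega|_{\ker\eta}$, of degrees $k-1$ and $k-2$. On the subspace of curvature tensors $gS_0$ on $\ker\eta$, their top-degree parts are nonzero multiples of $T_{k-1}(S_0)$ and $T_{k-2}(S_0)$. For $k=2$ the second functional is a nonzero constant.

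Intersecting a complex algebraic cone with a linear subspace cannot increase its codimension. Also, the zero set of a system of polynomials has dimension at most that of the zero set of their top-degree parts. So each functional vanishes only in codimension greater than $n$, over $\mathbb C$ and hence over $\mathbb R$.

For a fixed 1-jet of the metric, $\Omega|_{\ker\eta}$ is a surjective affine function of the second derivatives. Thus the bad 2-jets form a semialgebraic set of codimension greater than $n$. Now add to $g$ a small tensor with polynomial coefficients of degree at most two, multiplied by a cutoff equal to $1$ near $K$. By Sard's theorem, almost every such perturbation avoids the bad jets over $K$. $\square$

**Proposition 6.2.** *If $U$ is a coordinate chart, every $\psi\in C_c^\infty(U)$ is attainable from any metric $g$ in $U$.*

*Proof.* We may assume the conclusion of Lemma 6.1 on $K=\operatorname{supp}\psi$. Put $\lambda_0(S)=[F'(\Omega)\hat\eta S]$.

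At a point of $K$, the symmetric trilinear form $\mathcal T(S,S',S'')=[F''(\Omega)\hat\eta\,SS'S'']$ is nonzero. So $\mathcal T(\hat\omega_1,\hat\omega_2,\hat\omega_3)\ne0$ for some covectors $\omega_1,\omega_2,\omega_3$. The functionals $\mathcal T(\hat\omega_1,\hat\omega_2,\cdot)$ and $\mathcal T(\hat\omega_1,\hat\omega_3,\cdot)$ are independent, as one sees by evaluating them on $\hat\omega_2$ and $\hat\omega_3$. Since $\lambda_0\neq0$, one of them is independent of $\lambda_0$.

We can therefore cover $K$ by finitely many open sets $U_i\subset U$, each carrying a function $t_i$ and a 1-form $\xi_i$, such that $\lambda_0$ and $\lambda_i:=\mathcal T(\widehat{dt_i},\hat\xi_i,\cdot)$ are independent on $U_i$. Choose smooth symmetric tensors $S_i,S_i'$ on $U_i$ with
$$\lambda_0(S_i)=1,\qquad\lambda_0(S_i')=0,\qquad\lambda_i(S_i')=1 .$$
Allow repetitions among the $U_i$. After a uniformly small change of $\psi$, we may write $\psi=\sum\psi_i$, with $\psi_i\in C_c^\infty(U_i)$ and $\varsigma_i\psi_i\le0$ for some signs $\varsigma_i$.

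Choose the following data:

- cutoffs $\zeta_i\in C_c^\infty(U_i)$, equal to $1$ near $\operatorname{supp}\psi_i$;
- open arcs $I_i\subset\mathbb R/\mathbb Z$ with disjoint closures;
- functions $b_i\in C_c^\infty(I_i)$ of mean one;
- smooth periodic functions $q_i$ of mean zero, with disjoint supports and $q_i=\varsigma_i$ on $I_i$.

For a constant $\Lambda$, the tensor
$$\Sigma(p,s)=\sum_i\Big(\psi_i\,(1-b_i(s))\,S_i+\Lambda\,\zeta_i\,q_i(s)\,S_i'\Big)$$
has mean zero. Let $\Gamma$ be the periodic solution of $\partial_s^2\Gamma=\Sigma$ with mean zero, and put $g_N=g-N^{-2}\Gamma(p,Nx^n)$.

By (2.2), the curvature of $g_N$ is $\Omega_N=\Omega+\hat\eta\,\Sigma+O(1/N)$. Since $\hat\eta^2=0$,
$$\mathcal L(g_N)=\mathcal L(g)+\psi-\sum_i\psi_i\,b_i(Nx^n)+O(1/N),\tag{6.1}$$
$$[F'(\Omega_N)\,\widehat{dt_i}\,\hat\xi_i]_{g_N}=[F'(\Omega)\,\widehat{dt_i}\,\hat\xi_i]+\lambda_i(\Sigma)+O(1/N)\quad\text{on }\operatorname{supp}\zeta_i.\tag{6.2}$$

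The open sets $V_i=\operatorname{int}\{\zeta_i=1\}\cap\{Nx^n\in I_i \bmod 1\}$ are pairwise disjoint. On $V_i$ we have $\lambda_i(\Sigma)=\varsigma_i\Lambda+O(1)$, with a bound independent of $\Lambda$ and $N$. Choose $\Lambda$ and then $N$ large. Then (6.2) has the strict sign $\varsigma_i$ on $V_i$.

By Lemma 5.1, the function $\psi_i\,b_i(Nx^n)\in C_c^\infty(V_i)$ is attainable from $g_N$ in $V_i$. These modifications have disjoint supports, so we can make them all at once. They cancel the sum in (6.1) up to an arbitrarily small error. $\square$

*Proof of Theorem B.* Choose a smooth $\psi$, vanishing near $C$, with $|\mathcal L(g)+\psi-f|<\varepsilon$ on $M$. Write $\psi=\sum\psi_i$ with $\psi_i\in C_c^\infty(U_i)$, where the $U_i$ form a locally finite family of relatively compact charts whose closures miss $C$.

Apply Proposition 6.2 to the $\psi_i$ one after another. Every compact set is affected by only finitely many steps, so the result is a smooth metric equal to $g$ near $C$. If the errors in the successive steps are small enough, it satisfies both inequalities. $\square$

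## 7. Proof of Corollary C

(1) Apply Theorem B to any complete metric, with $\mathcal L=L_k$, $f=1$ and $\varepsilon=\frac12$.

For the remaining parts we use the following consequence of Theorem B. If $\mathcal L(g)>0$ on a closed set $C$, then a $C^0$-small change of $g$ away from $C$ makes $\mathcal L$ positive everywhere. Indeed, take a continuous $f>0$ equal to $\mathcal L(g)$ on $C$, and take $\varepsilon<f$. So for (2) and (4) it suffices to construct the end and extend it arbitrarily to $X\setminus\{pt\}$.

The metric $(1-r^2\phi(r))^{-1}dr^2+r^2g_{S^{n-1}}$ has tangential sectional curvature $\phi$ and radial sectional curvature $\phi+r\phi'/2$. Hence
$$L_j=\frac{(n-1)!}{(n-2j)!}\,r^{1-n}(r^n\phi^j)' .$$

(2) For $m<0$, rescale the end of the metric in Theorem A. For $m>0$, take $r^n\phi^k=2^km-1/r$. This end has $L_k=c\,r^{-n-1}$ with $c>0$, and it is asymptotic to the generalized Schwarzschild end with $m_k=m$.

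(3) Identify $\mathbb R^n$ minus an open ball with $[0,\infty)_t\times S^{n-1}$, and let $\pi$ be the projection to the unit sphere. Choose a metric $g$ that equals $dt^2+(1+t^4)^2g_{S^{n-1}}$ near $t=0$ and equals the metric of Theorem A near infinity. Both pieces satisfy $g>\pi^*g_{S^{n-1}}$ for $t>0$. This condition is convex, so we can arrange it for all $t>0$.

We have $L_k>0$ near the boundary, because $n-1\ge2k$, and also near infinity. Make $L_k$ positive in between by a perturbation small enough to preserve $g>\pi^*g_{S^{n-1}}$. Then $\pi$ is a 1-Lipschitz retraction onto the totally geodesic boundary. So the boundary minimizes area in its homology class, while $m_k<0$.

(4) Take $\phi=2mr^{-n}-r^{-n-1}$. The ADM mass is $m$, and $\mathcal L=(n-1)r^{-n-1}+O(r^{-2n})$ is positive and integrable near infinity. $\square$
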